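\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb R}

\begin{document}

\title[The sharp radial CLR inequality in dimension five]
{The sharp Cwikel--Lieb--Rozenblum inequality for radial potentials in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a radial potential $a$ on $\real^5$, the total number of negative eigenvalues of $-\Delta-a$ is at most $S_5^{-5/2}\int (a^+)^{5/2}$, where $S_5$ is the Sobolev constant. This is optimal, and it confirms the five-dimensional conjecture of Lieb and Thirring on the number of bound states in the class of radial potentials. The inequality is the critical case $p=N/2$ of a family of weighted $L_p$ Lyapunov inequalities, whose optimal constants we find for $N=3,4,5$ and $p\geq\max\{2,N/2\}$, and in all dimensions for large $p$. The proof selects those zeros of a radial solution at which the problem can be cut with little effect on the nonradial bound states.
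\end{abstract}

\maketitle

\section{Introduction}

\noindent We are concerned with the linear equation
\begin{equation}\label{eq}
\Delta u(x)+a(x)u(x)=0,\quad x\in\real^N,\quad N\geq 3.
\end{equation}
Its index $i(a)$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\real^N\setminus\{0\})$ on which $\int(|\nabla u|^2-au^2)$ is negative definite. If $a\in L^{N/2}(\real^N)$, this is the number of negative eigenvalues of $-\Delta-a$, and the Cwikel--Lieb--Rozenblum inequality states that
\begin{equation}\label{clr}
i(a)\leq L_N\int_{\real^N}(a^+)^{N/2}.
\end{equation}
Potentials with one bound state show that $L_N\geq S_N^{-N/2}$, where
$$S_N=\frac{N(N-2)}4\,|\mathbb S^N|^{2/N}$$
is the Sobolev constant. The conjecture of Lieb and Thirring \cite{LT} predicts that $S_N^{-N/2}$ is the best constant in low dimensions. We refer to \cite{F} and \cite{FGL} for the history of the problem. For $N=5$, the constant obtained for general potentials in \cite{HKRV} is about $2.7$ times the conjectured one.

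The case of radial potentials was studied by Glaser, Grosse and Martin \cite{GGM}. Here all bound states are counted, whatever their angular momentum. These authors related $i(a)$ to the moment of order $(N-1)/2$ of the eigenvalues of a one-dimensional problem. They proved the conjecture for radial potentials when $N=4$, and found radial counterexamples for all $N\geq7$. For $N=3$, the radial case follows from their reduction and the recent theorem of Read and Schulz \cite{RS}.

For $N=5$ this reduction gives the constant
$$\tfrac12(5/3)^{3/2}\,S_5^{-5/2}=1.0758\ldots\times S_5^{-5/2},$$
which is the best previous radial bound known to us. The extra factor cannot be removed by improving the moment inequality, since that inequality is already sharp. Its constant is approached by wide wells with many eigenvalues, and it is not sharp for a single eigenvalue. In this paper we remove the factor.

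It is convenient to state the problem in terms of Lyapunov constants. For $k\geq1$ and $1<p<\infty$, set
$$\Gamma_k=\{a\in L^1_{loc}(\real^N\setminus\{0\}):\ a\mbox{ is radial and }i(a)\geq k\},$$
\begin{equation}\label{gamma}
\gamma_{p,k}=\inf_{a\in\Gamma_k}\int_{\real^N}|x|^{2p-N}(a^+)^p\,dx.
\end{equation}
The value of $\gamma_{p,1}$ is classical (\cite{K}, \cite{GGMT}), and $\gamma_{N/2,1}=S_N^{N/2}$. By placing $k$ potentials at different scales one gets $\gamma_{p,k}\leq k\gamma_{p,1}$. The question is whether equality holds for all $k$, or whether the high multiplicity of the nonradial states makes them cheaper.

Our starting point is the method of Ca\~nada and Villegas \cite{CV} for Lyapunov inequalities at radial higher eigenvalues. They analyze the number and distribution of the zeros of a radial solution, and use that a nodal domain requires a fixed amount of the critical norm, however small the domain is. Adding up such contributions counts the bound states of one angular momentum optimally, as was already done in \cite{GGMT}. It does not count the others, which may be destroyed when the domain is cut at the zeros.

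For this reason we divide the zeros into two classes, according to the first eigenvalue of the union of the two adjacent nodal domains. At a \emph{weak} zero we cut, and we prove that the eigenvalues responsible for the nonradial states move very little (Lemma \ref{cut}). At the other zeros we do not cut, and we prove that they produce a surplus in the moment inequality which compensates for its loss.

Section 2 contains the main theorem and this analysis of the zeros. In Section 3 we give the upper bounds and show that equality fails in the subcritical case $p<N/2$. Section 4 deals with the supercritical case $p>N/2$, and Section 5 with the critical case $p=N/2$. For $N=6$ and $p=3$ we obtain equality only for $k\leq8$, and larger values of $k$ remain open. We make no claim about nonradial potentials.

\section{Main results}

\begin{theorem}\label{main}
Let $N\geq3$ and $p\geq2$.
\begin{enumerate}
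\item If $N\in\{3,4,5\}$, then
$$\gamma_{p,k}=k\gamma_{p,1}\ \mbox{ for all }k\geq1\quad\Longleftrightarrow\quad p\geq N/2.$$
In particular, every radial $a\in L^{5/2}(\real^5)$ satisfies
\begin{equation}\label{five}
i(a)\leq\frac1{\pi^3}\left(\frac4{15}\right)^{5/2}\int_{\real^5}(a^+)^{5/2},
\end{equation}
and this constant is optimal.

\item If $N\geq6$, then $\gamma_{p,k}=k\gamma_{p,1}$ for all $k\geq 1$ provided that
\begin{equation}\label{large}
\left(\frac N{N-2}\right)^{2p-1}\geq6(N+1).
\end{equation}
Equality fails for $k=N+1$ if the left-hand side is less than $N+1$.

\item If $N=6$, then $\gamma_{3,k}=k\gamma_{3,1}$ for $1\leq k\leq8$.
\end{enumerate}
\end{theorem}

We first fix some one-dimensional notation. Let $J$ be a finite union of disjoint bounded open intervals, and let $W\geq0$ be continuous on $\overline J$. We denote by $E_1(J)\geq E_2(J)\geq\ldots$ the eigenvalues of
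$$v''+Wv=Ev\ \mbox{ in }J,\qquad v=0\ \mbox{ on }\partial J,$$
and by $n(E,J)$ the number of them which are greater than $E$. This number is the negative index on $H_0^1(J)$ of the form
$$Q_E(v)=\int\left(v'^2+(E-W)v^2\right).$$
With $B$ the Euler beta function, put
$$\nu=p-\frac12,\qquad K_p=p\left(\frac p{p-1}\right)^{p-1}B\left(\frac12,p\right),\qquad\theta=\theta_p=2\left(\frac{p-1}p\right)^{p-1}.$$
We will use two known inequalities:
\begin{align}
\int_JW^p&\geq K_p\,(E_1(J)^+)^\nu, &&p>1,\label{keller}\\
\int_JW^p&\geq\theta K_p\sum_j(E_j(J)^+)^\nu, &&p\geq2.\label{lt}
\end{align}
The first is Keller's inequality \cite{K}. The second is the Lieb--Thirring inequality with the semiclassical constant (\cite{LT}, \cite{AL}). Both hold on the whole line, and hence on $J$ after extending $W$ by zero.

For $p\geq2$ we define a number $s=s_p\geq0$ and a nondecreasing function $f$ on $[0,\infty)$ by
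\begin{equation}\label{sf}
\theta(1+s)^\nu=3-2\theta,\qquad f(E)=\max\{1,\ \theta E^\nu-2(1-\theta)\}.
\end{equation}
Thus $f(E)=1$ exactly when $E\leq1+s$. We record that
\begin{equation}\label{bounds}
\frac2e<\theta_p\leq1,\qquad-\frac15<\frac d{dp}\log\theta_p<0,\qquad s_p\leq\frac15\qquad(p\geq2).
\end{equation}
Indeed, the derivative equals $\log(1-1/p)+1/p$, which increases from $1/2-\log2$ to $0$. The last assertion means that $(6/5)^\nu\geq3/\theta-2$. Both sides increase with $p$, so it follows from this table.
$$\begin{array}{c|ccccc}
p&[2,5/2]&[5/2,3]&[3,4]&[4,5]&[5,\infty)\\ \hline
(6/5)^\nu\geq&1.31&1.44&1.57&1.89&2.27\\
3/\theta-2\leq&1.23&1.38&1.56&1.67&2.08
\end{array}$$

The theorem rests on the following inequality. Every eigenvalue above a given level receives the full constant of (\ref{keller}) at that level. At the same time, the large eigenvalues keep almost all of their contribution to (\ref{lt}).

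\begin{proposition}\label{key}
Let $p\geq2$ and $\mu>0$. Let $I$ be a bounded open interval and let $W\geq0$ be continuous on $\overline I$. Then
$$\int_IW^p\geq K_p\,\mu^\nu\sum_{E_j(I)\geq\mu}f\left(\frac{E_j(I)}\mu-s\right).$$
\end{proposition}

Its proof requires a lemma on the effect of imposing Dirichlet conditions at some zeros of an eigenfunction. The reduction to boundary values in Step 1 is the standard Dirichlet-to-Neumann argument. What matters for us is that the resulting estimate does not depend on the number of zeros.

\begin{lemma}\label{cut}
Let $I$ and $W$ be as above. Let $\lambda=E_k(I)$, and let $z_0<z_1<\ldots<z_k$ be the zeros in $\overline I$ of the corresponding eigenfunction. Given $\sigma>0$, define the set of weak zeros
$$Z=\{z_i:\ 1\leq i\leq k-1,\ E_1((z_{i-1},z_{i+1}))\leq\lambda+\sigma\}.$$
Then
$$E_j(I)>\lambda+2\sigma\quad\Longrightarrow\quad E_j(I\setminus Z)\geq E_j(I)-\sigma.$$
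\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to the values at the zeros.} Each nodal interval $(z_{i-1},z_i)$ has first eigenvalue $\lambda$. Let $E>\lambda$ and let $\xi=(\xi_0,\ldots,\xi_k)$, with $\xi_0=\xi_k=0$. There is a unique continuous function $h$ which solves $h''+Wh=Eh$ in each nodal interval and satisfies $h(z_i)=\xi_i$. Put $M_E(\xi)=Q_E(h)$.

Every $v\in H_0^1(I)$ can be written as $v_0+h$, where $\xi_i=v(z_i)$ and $v_0$ vanishes at all the $z_i$. Integration by parts gives
$$Q_E(v)=Q_E(v_0)+M_E(\xi),$$
and $Q_E(v_0)\geq0$. Hence $n(E,I)$ is the negative index of $M_E$. Likewise, $n(E,I\setminus Z)$ is the negative index of the restriction of $M_E$ to the vectors which vanish on $Z$.

\emph{Step 2. One nodal interval.} Let $(c,d)$ be a nodal interval and let $\varphi>0$ be its first eigenfunction, with $\int_c^d\varphi^2=1$. Put
$$\alpha=\varphi'(c)>0,\qquad\beta=-\varphi'(d)>0,\qquad x=E-\lambda>0.$$
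Let $h_c$ and $h_d$ solve $h''+Wh=Eh$ with boundary values $(1,0)$ and $(0,1)$. The contribution of this interval to $M_E$, for boundary values $(\eta,\zeta)$, has the form
\begin{equation}\label{local}
C(E)\eta^2+D(E)\zeta^2-2T(E)\eta\zeta,\qquad T(E)=h_d'(c).
\end{equation}
It is the minimum of $Q_E$ on $(c,d)$ under these boundary conditions. So it is nondecreasing in $E$, and $C'(E)=\int_c^dh_c^2$, $D'(E)=\int_c^dh_d^2$.

Green's formula gives $x\int_c^dh_c\varphi=\alpha$ and $x\int_c^dh_d\varphi=\beta$. By the Cauchy--Schwarz inequality, $C'(E)\geq\alpha^2/x^2$ and $D'(E)\geq\beta^2/x^2$. Therefore, for $0<x_0\leq x$,
\begin{equation}\label{diag}
\frac{C(E)-C(\lambda+x_0)}{\alpha^2}\geq\frac1{x_0}-\frac1x,\qquad
\frac{D(E)-D(\lambda+x_0)}{\beta^2}\geq\frac1{x_0}-\frac1x.
\end{equation}

Next, let $y$ solve $y''+Wy=Ey$ with $y(c)=0$ and $y'(c)=1$. Since $E>\lambda$, we have $y>0$ in $(c,d]$, and $T(E)=1/y(d)$. From
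$$(y'\varphi-y\varphi')'=xy\varphi>0$$
we see that $y/\varphi$ increases, so that $y\geq\varphi/\alpha$. Integrating the same identity, we get $\beta y(d)=x\int_c^dy\varphi\geq x/\alpha$. Thus
\begin{equation}\label{off}
0<T(E)\leq\frac{\alpha\beta}x.
\end{equation}

\emph{Step 3. Summation.} Assume now that $x\geq2\sigma$, and put
$$\rho=\frac{x-\sigma}\sigma\geq1,\qquad\mbox{so that}\qquad\frac1\sigma-\frac1x=\frac\rho x,\qquad\frac1{x-\sigma}-\frac1x=\frac1{\rho x}.$$
Let $P\xi$ be obtained from $\xi$ by setting its coordinates on $Z$ equal to zero. We claim that
\begin{equation}\label{claim}
M_E(\xi)\geq M_{E-\sigma}(P\xi).
\end{equation}

Let $z_i\in Z$, and use the subscripts $-$ and $+$ for the nodal intervals on its left and right. The coefficient of $\xi_i^2$ in $M_E$ is $D_-(E)+C_+(E)$. At the level $\lambda+\sigma$ this coefficient is nonnegative, because it is the value of $Q_{\lambda+\sigma}$ at an element of $H_0^1(z_{i-1},z_{i+1})$. By (\ref{diag}) with $x_0=\sigma$,
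$$D_-(E)+C_+(E)\geq\frac\rho x\,(\beta_-^2+\alpha_+^2).$$
So $M_E$ does not increase if, at every endpoint belonging to $Z$, we replace the coefficient $C(E)$ or $D(E)$ in (\ref{local}) by $\rho\alpha^2/x$ or $\rho\beta^2/x$. After this replacement there are three kinds of nodal intervals.

If neither endpoint is in $Z$, then (\ref{local}) is at least its value at the level $E-\sigma$.

If exactly one endpoint is in $Z$, say $d$, we use (\ref{off}) and (\ref{diag}) with $x_0=x-\sigma$. The contribution is at least
$$C(E-\sigma)\eta^2+\frac1x\left(\frac{\alpha^2\eta^2}\rho-2\alpha\beta|\eta\zeta|+\rho\beta^2\zeta^2\right)\geq C(E-\sigma)\eta^2.$$

If both endpoints are in $Z$, the contribution is at least
$$\frac1x\left(\rho\alpha^2\eta^2-2\alpha\beta|\eta\zeta|+\rho\beta^2\zeta^2\right)\geq0.$$

Adding these estimates proves (\ref{claim}). Consequently, $P$ maps any subspace on which $M_E$ is negative definite injectively onto a subspace on which $M_{E-\sigma}$ is negative definite. By Step 1,
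$$n(E,I)\leq n(E-\sigma,I\setminus Z)\qquad\mbox{for all }E\geq\lambda+2\sigma.$$
The lemma follows by letting $E$ increase to $E_j(I)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By scaling we may take $\mu=1$. Let $k$ be the number of eigenvalues in $[1,\infty)$, which we may assume positive. Let $\lambda=E_k(I)\geq1$, and let $z_0,\ldots,z_k$ be as in Lemma \ref{cut}. Let $Z$ be the set of interior zeros $z_i$ with
$$E_1((z_{i-1},z_{i+1}))\leq1+s.$$

Consider a component $J$ of $I\setminus Z$, formed by $q$ consecutive nodal intervals. By Sturm's theorem, $E_q(J)=\lambda$. We claim that
\begin{equation}\label{block}
\int_JW^p\geq K_p\sum_{j=1}^qf(E_j(J)).
\end{equation}
If $q=1$, this follows from (\ref{keller}), because $\lambda^\nu\geq f(\lambda)$.

If $q\geq2$, then $J$ contains $\lfloor q/2\rfloor\geq q/3$ disjoint intervals of the form $(z_{i-1},z_{i+1})$ with $z_i\notin Z$. By the min--max principle, the number $q'$ of eigenvalues of $J$ greater than $1+s$ satisfies $q/3\leq q'\leq q$. From (\ref{sf}),
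$$\theta E^\nu-f(E)=2(1-\theta)\ \mbox{ if }E>1+s,\qquad\theta E^\nu-f(E)\geq-(1-\theta)\ \mbox{ if }E\geq1.$$
Hence
$$\sum_{j=1}^q\left(\theta E_j(J)^\nu-f(E_j(J))\right)\geq(1-\theta)(3q'-q)\geq0,$$
and (\ref{block}) follows from (\ref{lt}).

The set $I\setminus Z$ has exactly $k$ eigenvalues in $[\lambda,\infty)$. Summing (\ref{block}) over the components gives
$$\int_IW^p\geq K_p\sum_{j=1}^kf(E_j(I\setminus Z)).$$
It remains to check that $f(E_j(I\setminus Z))\geq f(E_j(I)-s)$ for $j\leq k$. This is clear if $Z$ is empty. It is also clear if $E_j(I)\leq1+2s$, since then the right-hand side equals $1$.

In the remaining case put $\sigma=1+s-\lambda\leq s$. We have $\sigma>0$, because $Z$ is not empty and $E_1((z_{i-1},z_{i+1}))>\lambda$ for every $i$. Also $E_j(I)>1+2s\geq\lambda+2\sigma$. Lemma \ref{cut} then gives $E_j(I\setminus Z)\geq E_j(I)-s$, as required.
\end{proof}

We now return to (\ref{eq}). Let $\omega_N=|\mathbb S^{N-1}|$, let $m_l$ be the dimension of the space of spherical harmonics of degree $l$, and put
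$$\kappa_l=l+\frac{N-2}2,\qquad x_l=\frac{\kappa_l^2}{\kappa_0^2},\qquad F_l=\sum_{i=0}^lm_i=\frac{(2l+N-1)\,(l+N-2)!}{l!\,(N-1)!}.$$
In particular, $F_0=1$ and $F_1=N+1$. As in \cite{GGM}, we write $|x|=e^t$, $u(x)=e^{-\kappa_0t}v(t,x/|x|)$ and $W(t)=e^{2t}a(e^t)$. Then
\begin{equation}\label{change}
\int_{\real^N}(|\nabla u|^2-au^2)=\int_{\real\times\mathbb S^{N-1}}\left(v_t^2+|\nabla_{\mathbb S^{N-1}}v|^2+(\kappa_0^2-W)v^2\right),
\end{equation}
and the integral in (\ref{gamma}) equals $\omega_N\int_\real(W^+)^p$.

In proving lower bounds for $\gamma_{p,k}$ we may assume that $W$ is nonnegative, continuous and compactly supported. Indeed, replacing $a$ by $a^+$ does not decrease the index, and negativity on a fixed finite-dimensional space of test functions survives small perturbations of $W$ in $L^p(\real)$.

If $i(a)\geq k$, the form (\ref{change}) is negative definite on a $k$-dimensional space of functions supported in $I\times\mathbb S^{N-1}$, for some bounded interval $I$. Since $l(l+N-2)+\kappa_0^2=\kappa_l^2$, separation of variables gives
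\begin{equation}\label{count}
k\leq\sum_{l\geq0}m_l\,n(\kappa_l^2,I)=\sum_{E_j(I)>\kappa_0^2}F_{l(j)},
\end{equation}
where $l(j)$ is the largest $l$ such that $\kappa_l^2<E_j(I)$. By (\ref{keller}) and Lemma \ref{upper} below, we recover the value
$$\gamma_{p,1}=\omega_NK_p\kappa_0^{2\nu}.$$
Proposition \ref{key} with $\mu=\kappa_0^2$, together with (\ref{count}) and $f\geq1$, now gives the following criterion.

\begin{lemma}\label{criterion}
Let $N\geq3$ and $p\geq2$. If $f(x_l-s)\geq F_l$ for all $l\geq1$, then $\gamma_{p,k}\geq k\gamma_{p,1}$ for all $k\geq1$.
\end{lemma}

The rest of the proof of Theorem \ref{main} is divided according to the position of $p$ with respect to $N/2$.

\section{The subcritical case}

We begin with an upper bound which is valid for every $p$.

\begin{lemma}\label{upper}
Let $N\geq3$, $p>1$, $k\geq1$ and $l\geq0$. Then
$$\gamma_{p,\,kF_l}\leq k\,\omega_NK_p\kappa_l^{2\nu}.$$
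\end{lemma}

\begin{proof}
The functions
$$W_l(t)=\frac{p\,\kappa_l^2}{p-1}\cosh^{-2}\left(\frac{\kappa_lt}{p-1}\right),\qquad v_l(t)=\cosh^{1-p}\left(\frac{\kappa_lt}{p-1}\right)$$
satisfy $v_l''+W_lv_l=\kappa_l^2v_l$ and $\int_\real W_l^p=K_p\kappa_l^{2\nu}$. Given $\varepsilon>0$, we can therefore find $v\in C_c^\infty(\real)$ such that $Q_{\kappa_l^2}(v)<0$ for the potential $(1+\varepsilon)W_l$.

The form (\ref{change}) is then negative definite on the space of products $v(t)Y$, where $Y$ is a sum of spherical harmonics of degree at most $l$. This space has dimension $F_l$. We restrict the potential to the support of $v$ and add $k$ translates with disjoint supports. The result has index at least $kF_l$, and we let $\varepsilon\to0$.
\end{proof}

Taking $l=0$, we obtain $\gamma_{p,k}\leq k\gamma_{p,1}$. Taking $k=l=1$, we obtain
$$\gamma_{p,N+1}\leq\left(\frac N{N-2}\right)^{2p-1}\gamma_{p,1},$$
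which proves the last assertion of part (2) of Theorem \ref{main}.

\begin{lemma}
If $1<p<N/2$, then $\inf_k\gamma_{p,k}/k=0$.
\end{lemma}

\begin{proof}
As $l\to\infty$ we have $F_l\sim2l^{N-1}/(N-1)!$. On the other hand, $\gamma_{p,F_l}=O(l^{2p-1})$ by Lemma \ref{upper}, and $2p-1<N-1$.
\end{proof}

\section{The supercritical case}

By (\ref{bounds}), for $p\geq2$ and $x\geq1$ we have
$$f(x-s)\geq G_p(x):=\theta_p\left(x-\frac15\right)^\nu-2(1-\theta_p).$$
For fixed $x\geq5/2$, the function $G_p(x)$ increases with $p$. Indeed, writing $y=x-1/5$ and using (\ref{bounds}) again,
\begin{equation}\label{mono}
\frac{\partial G_p(x)}{\partial p}\geq\theta_p\left[y^\nu\left(\log y-\frac15\right)-\frac25\right]>0.
\end{equation}
If $N\leq5$, then $x_l\geq25/9$ for all $l\geq1$. In these dimensions it is therefore enough to verify $G_p(x_l)\geq F_l$ at the smallest exponent. For $N=5$ this will be done in Lemma \ref{dimfive}.

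\begin{lemma}
If $N\in\{3,4\}$ and $p\geq2$, then $\gamma_{p,k}=k\gamma_{p,1}$ for all $k$.
\end{lemma}

\begin{proof}
Let $l\geq1$. For $N=3$,
$$G_2(x_l)=\left((2l+1)^2-\tfrac15\right)^{3/2}\geq(l+1)^2=F_l.$$
For $N=4$, with $m=l+1\geq2$,
$$G_2(x_l)\geq\left(\frac{19}{20}\right)^{3/2}m^3\geq\frac58\,m^3\geq\frac{m(m+1)(2m+1)}6=F_l.$$
The conclusion follows from (\ref{mono}) and Lemmas \ref{criterion} and \ref{upper}.
\end{proof}

For $N=3$ and $3/2\leq p<2$ the same equality is a direct consequence of (\ref{count}) and of recent work of others. It is proved in \cite{RS} for $p=3/2$, and in \cite{O} for $1<p<2$, that (\ref{lt}) holds with $1$ in place of $\theta$; and in this range $x_l^\nu\geq x_l\geq F_l$. We do not use these results.

\begin{lemma}
If $N\geq6$, $p\geq 2$ and (\ref{large}) holds, then $\gamma_{p,k}=k\gamma_{p,1}$ for all $k$.
\end{lemma}

\begin{proof}
For $0\leq s\leq1/5$ we have $1-s\geq(1+s)^{-5/4}$. Moreover, $(1+s)^\nu=3/\theta-2\leq2.08$. Hence, for $x\geq1$,
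$$f(x-s)\geq\theta(1-s)^\nu x^\nu-1\geq\frac2e\,(2.08)^{-5/4}x^\nu-1\geq\frac{x^\nu}4-1.$$
By Lemma \ref{criterion}, it suffices to prove that $x_l^\nu\geq6F_l$ for $l\geq1$. The case $l=1$ is (\ref{large}). Since
$$F_l\leq\binom{N+l}l=\prod_{i=1}^l\left(1+\frac Ni\right),$$
the other cases will follow if $(\kappa_i/\kappa_{i-1})^{2\nu}\geq1+N/i$ for $i\geq2$. As $\log(\kappa_i/\kappa_{i-1})\geq1/(i+N/2)$, we only need
\begin{equation}\label{need}
2\nu\geq\left(i+\frac N2\right)\log\left(1+\frac Ni\right),\qquad i\geq2.
\end{equation}
The function $(1+2/y)\log(1+y)$ is increasing for $y>0$. So the right-hand side of (\ref{need}) is largest for $i=2$, where it equals $(\kappa_0+3)\log(\kappa_0+2)$. On the other hand, (\ref{large}) and $\log(1+1/\kappa_0)\leq1/\kappa_0$ give
$$2\nu\geq\kappa_0\log(6N+6)\geq\kappa_0\log(\kappa_0+2)+\kappa_0\log10.$$
Since $10^{\kappa_0}\geq(\kappa_0+2)^3$ for $\kappa_0\geq2$, we obtain (\ref{need}).
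\end{proof}

\section{The critical case}

\begin{lemma}\label{dimfive}
If $N=5$, then $G_{5/2}(x_l)\geq F_l$ for all $l\geq1$. Consequently, $\gamma_{p,k}=k\gamma_{p,1}$ for all $k\geq1$ and all $p\geq5/2$.
\end{lemma}

\begin{proof}
For $p=5/2$ we have $\nu=2$ and $\theta=2(3/5)^{3/2}>0.929$. Since $x_1=25/9$,
$$G_{5/2}(x_1)>0.929\left(\frac{116}{45}\right)^2-0.142>6=F_1.$$
The quotient $G_{5/2}(x)/x^2$ increases for $x\geq1$. On the other hand, $F_l=(l+1)(l+2)^2(l+3)/12$. Writing $y=1/\kappa_l\leq2/3$, we find
$$\frac{F_l}{x_l^2}=\frac{\kappa_0^4}{12}\left(1+y-\frac34y^2\right)\left(1+\frac y2\right)^2.$$
This increases with $y$ on $(0,2/3]$, so it decreases with $l$. Thus the inequality for $l=1$ implies all the others. The last assertion follows from (\ref{mono}) and Lemmas \ref{criterion} and \ref{upper}.
\end{proof}

Since $\omega_5=8\pi^2/3$ and $B(1/2,5/2)=3\pi/8$, we have
$$\gamma_{5/2,1}=\omega_5K_{5/2}\left(\frac32\right)^4=\pi^3\left(\frac{15}4\right)^{5/2}=S_5^{5/2}.$$
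This proves (\ref{five}) and completes the proof of part (1) of Theorem \ref{main}.

Dimension six is a borderline case. The potential $W=12\cosh^{-2}t$ of \cite{GGM} has the eigenvalues $\kappa_1^2=9$ and $\kappa_0^2=4$. Any larger multiple of it has index at least $8$, while $\omega_6\int W^3=8\gamma_{3,1}$ exactly. There is no room here for the loss in Proposition \ref{key}. We can still prove that this potential is optimal among those with eight bound states. For this we use the commutation method of Crum \cite{C}, which was applied to Lieb--Thirring inequalities by Benguria and Loss \cite{BL}.

\begin{lemma}
If $N=6$ and $1\leq k\leq8$, then $\gamma_{3,k}=k\gamma_{3,1}$.
\end{lemma}

\begin{proof}
Here $K_3=36/5$ and $\gamma_{3,1}=\omega_6c$, with $c=2^5K_3$. Let $W\geq0$ be continuous and compactly supported, and assume (\ref{count}). We have to show that $\int W^3\geq kc$.

If $E_1(I)\leq9$, then $k\leq n(4,I)$ and Proposition \ref{key} applies, since $f\geq 1$. If $E_1(I)>16$, then (\ref{keller}) gives $\int W^3\geq32c$. If $9<E_1(I)\leq16$ and $E_2(I)\leq4$, then $k\leq7$ and (\ref{keller}) gives $\int W^3\geq(3/2)^5c>7c$.

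In the remaining case, the first two eigenvalues on the whole line are $\kappa^2>9$ and $E_2>4$. Let $\psi_1>0$ and $\psi_2$ be the corresponding eigenfunctions, and put
$$w=-\psi_1'/\psi_1,\qquad X=\kappa^2-w^2,\qquad Y=w',$$
so that $W=X+Y$. We have $w=\pm\kappa$ near $\pm\infty$ and $w'\geq w^2-\kappa^2$. Hence $|w|\leq\kappa$ and $X\geq0$.

The nonzero function $v=\psi_2'+w\psi_2\in H^1(\real)$ solves $v''+(X-Y)v=E_2v$. By (\ref{keller}) on the line, $\int((X-Y)^+)^3\geq c$. Moreover,
$$(X+Y)^3\geq\frac45\left((X-Y)^+\right)^3+\frac{32}5X^2Y.$$
Indeed, for $Y\leq X$ the difference of the two sides equals $\frac15(X-3Y)^2W\geq0$. For $Y>X$ we use $(X+Y)^3\geq\frac{27}4X^2Y$. Finally,
$$\int_\real X^2Y=\int_{-\kappa}^\kappa(\kappa^2-w^2)^2\,dw=\frac{16}{15}\kappa^5.$$
Therefore
$$\int_\real W^3\geq\frac45\,c+\frac{32}5\cdot\frac{16}{15}\cdot3^5=8c.$$
This proves the lemma and completes the proof of Theorem \ref{main}.
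\end{proof}

\end{document}
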